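\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SRPC}{\mathsf{SRPC}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Semirandom Planted Clique\\and a Leave-One-Out Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of B{\l}asiok, Buhai, Kothari and Steurer that a semirandom planted clique of size $k\ge C\sqrt n\log^2 n$ can be list-decoded in time $O(n^{\omega+0.5})$, with a list of $(1+o(1))n/k$ cliques. Like the later analysis of Guruswami and Wang, ours applies down to $k\ge C\sqrt{n\log n}$.

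Both earlier proofs establish an isometry property of a random matrix with dependent columns. The first invokes the Rudelson--Vershynin theorem, and the second passes to a Gaussian process by symmetrization. We need no isometry property. We look at the best neighborhood that the adversary could give to a vertex, and observe that it remains the best when any vertex outside it is forbidden. This supplies enough independence to finish with Hoeffding's inequality and one variance computation.
\end{abstract}

\section{Introduction}

In the planted clique problem~\cite{Jer92,Kuc95}, a clique on $k$ vertices is added to the random graph $G(n,1/2)$ and has to be found. Vertex degrees reveal it when $k\gg\sqrt{n\log n}$, and an eigenvector reveals it when $k\gg\sqrt n$~\cite{AKS98}. Both methods depend on the randomness of edges that are disjoint from the clique. The semirandom models of Feige and Kilian~\cite{FK01} hand those edges to an adversary. We study the following version.

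\begin{definition}[Semirandom planted clique~\cite{CSV17}]
A graph $G\sim\SRPC(n,k,p)$ on the vertex set $[n]$ is formed in three stages.
\begin{enumerate}
\item An arbitrary set $S^*$ of $k$ vertices is made into a clique.
\item Every pair with exactly one end in $S^*$ becomes an edge with probability $p$, independently.
\item Having seen these edges, an adversary decides all pairs with no end in $S^*$.
\end{enumerate}
\end{definition}

The adversary can build about $n/k$ cliques that look exactly like $S^*$, so the aim is to output roughly $n/k$ cliques with $S^*$ among them. Steinhardt~\cite{Ste17} gave an information-theoretic lower bound against such lists for $k=o(\sqrt n)$. Algorithms based on semidefinite programming reached $k\approx n^{2/3}$~\cite{CSV17,MMT20}, and then $k\ge n^{1/2+\varepsilon}$ in time $n^{O(1/\varepsilon)}$~\cite{BKS23}.

B{\l}asiok, Buhai, Kothari and Steurer~\cite{BBKS24} reached $k\ge C\sqrt n\log^2n$ with a greedy algorithm that scores each vertex against the entrywise product of three rows of the signed adjacency matrix. The difficulty lies in showing that a vertex can be misclassified by only $O(n^2/k^2)$ triples from $S^*$. They deduce this from the restricted isometry property of bounded orthonormal systems~\cite{RV08}, which is proved by chaining.

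The simplest previous analysis that we know of is due to Guruswami and Wang~\cite{GW25}, who also improved the threshold to $k\ge C\sqrt{n\log n}$. They use a $1$-norm analogue of restricted isometry, and prove it by the method of Wootters~\cite{Woo13}. That method bounds a uniform deviation by the supremum of a Gaussian process, using symmetrization, comparison with Gaussians and the contraction principle~\cite{LT91}, and then estimates the supremum.

\paragraph{This work.}
We prove the main theorem of~\cite{BBKS24} from first principles. The only probabilistic tools are the inequalities of Markov, Cauchy--Schwarz and Hoeffding. Throughout, logarithms are natural and $n$ is sufficiently large. As in~\cite{BBKS24}, multiplying two $n\times n$ matrices costs $O(n^\omega)$ operations, where $2\le\omega\le2.372$.

\begin{theorem}[Main result]\label{thm:main}
Let $k\ge60\sqrt{n\log n}$. Given $k$ and $G\sim\SRPC(n,k,1/2)$, a randomized algorithm running in time $O(n^{\omega+0.5})$ outputs at most
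\[
\Bigl(1+\frac{28\,n\log n}{k^2}\Bigr)\frac nk
\]
cliques of size $k$. With probability at least $0.99$ over $G$ and the algorithm's coins, one of them is $S^*$.
\end{theorem}

The list has size $(1+o(1))n/k$ whenever $k/\sqrt{n\log n}\to\infty$. In particular, the case $k\ge C\sqrt n\log^2n$ is \cite[Theorem~1.2]{BBKS24}. The complete proof consists of Section~\ref{sec:half} and one short lemma in Appendix~\ref{sec:prune}. Section~\ref{sec:general} shows that the same proof gives their theorem for general $p$.

\paragraph{What is new and what is borrowed.}
The new ingredient is the proof of Lemma~\ref{lem:key}, which replaces both the isometry property and the reduction to it. A bound of this kind also follows from the method of~\cite{Woo13,GW25}. Our proof works directly with the quantity to be bounded. It involves no sparse vectors, no auxiliary random signs or Gaussians, and no comparison of random processes. We also prune the list by a greedy rule, which needs neither the bound on set systems with small intersections used in~\cite{BKS23,BBKS24} nor the recursive matrix multiplication used for pruning in~\cite{BBKS24}.

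The triple products, the averaging over triples and the batching by matrix multiplication come from~\cite{BBKS24}. The clean-up of an approximate solution by degrees, and the fact that other cliques barely meet $S^*$, come from~\cite{BKS23}. We reprove what we use. The principle that an optimum is unchanged when an unused data point is deleted is classical. It underlies leave-one-out bounds for support vectors~\cite{Vap98}, backwards analysis~\cite{Sei93}, and the sampling lemma of G\"artner and Welzl~\cite{GaW01}.

\section{Overview of the proof}\label{sec:overview}

Let $A$ be the $0/1$ adjacency matrix of $G$, with ones on the diagonal, and let $s\in\{0,1\}^n$ be the indicator vector of $S^*$. A \emph{triple} is a set of three vertices. For a triple $\alpha$, define $G_\alpha\in\{\pm1\}^n$ by
\[
G_\alpha(i)=\prod_{a\in\alpha}(2A_{ai}-1).
\]

\subsection{Thresholding twice}

The entries of $As$ equal $k$ on $S^*$ and are close to $k/2$ elsewhere. So $s$ is a fixed point of the map $\Phi\colon\R^n\to\{0,1\}^n$ given by
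\[
\Phi(x)_j=1\quad\text{if and only if}\quad (Ax)_j\ge 3k/4.
\]
There is room to spare: $\Phi$ also sends to $s$ every $0/1$ vector that differs from $s$ in fewer than $k/8$ places. We will show that $\Phi(G_\alpha)$ is such a vector for most triples $\alpha\subseteq S^*$, so that $\Phi(\Phi(G_\alpha))=s$.

For $\alpha\subseteq S^*$, the vector $G_\alpha$ equals $1$ on $S^*$ and consists of random signs elsewhere. Make these random signs the columns of a matrix $H$, which has one row for each vertex outside $S^*$. Then $\Phi(G_\alpha)$ can be wrong at $j$ only if column $\alpha$ has a large sum over the neighbors of $j$. This is why we score with the $0/1$ matrix $A$ instead of the signed matrix used in~\cite{BBKS24}: for each $j$, all that the adversary can do is select a subset of the rows of $H$.

\subsection{Leaving one row out}

Let $U$ be the subset of rows on which the most columns have a large sum, and let $R$ be the number of these columns. The selected rows are hard to analyze, so we look at the others. Each full column sum is small. Hence the rows outside $U$ must cancel an amount of order $k$ in each of the $R$ columns, or order $kR$ in total.

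However, if $i\notin U$, then $U$ is also the best subset avoiding $i$, and that subset can be found without reading row $i$. A row of uncorrelated signs contributes about $\sqrt R$ to $R$ columns chosen independently of it. This suggests $kR\lesssim n\sqrt R$, that is, $R\lesssim n^2/k^2$. Lemma~\ref{lem:key} carries out this computation in expectation.

\section{Semirandom planted clique with $p=1/2$}\label{sec:half}

In this section we prove Theorem~\ref{thm:main}. Let $G\sim\SRPC(n,k,1/2)$ with $60\sqrt{n\log n}\le k<n$; the case $k=n$ is trivial. We use $A$, $s$, $G_\alpha$ and $\Phi$ as defined in Section~\ref{sec:overview}, and set $\Delta=\lceil6\log n\rceil$.

\begin{mdframed}
\noindent\textbf{Algorithm 1:}
\begin{enumerate}
\item Draw $t=\lceil10(n/k)^3\rceil$ independent, uniformly random triples $\alpha\subseteq[n]$.
\item For each of them, form the candidate set with indicator vector $\Phi(\Phi(G_\alpha))$.
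\item Scan the candidates in order. Add one to the output list if it is a $k$-clique and at most $2n\Delta/k$ of its vertices belong to cliques already listed.
\end{enumerate}
\end{mdframed}

We use Hoeffding's inequality~\cite{Hoe63} in the following form: a sum $X$ of $m$ independent, mean-zero, $[-1,1]$-valued variables satisfies $\Prob(|X|\ge\lambda)\le2e^{-\lambda^2/(2m)}$ for all $\lambda>0$. We begin with two standard facts about the random edges.

\begin{lemma}\label{lem:cut}
With probability $1-o(1)$:
\begin{enumerate}
\item[(a)] every vertex outside $S^*$ has at most $5k/8$ neighbors in $S^*$, and
\item[(b)] every $k$-clique other than $S^*$ has fewer than $\Delta$ vertices in $S^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, (a) fails with probability at most $2ne^{-k/128}$. The probability that some $\Delta$ vertices inside $S^*$ are completely joined to some $\Delta$ vertices outside is at most $n^{2\Delta}2^{-\Delta^2}\le n^{-\Delta}$. Suppose that neither happens. A $k$-clique $S\ne S^*$ contains a vertex outside $S^*$, so (a) gives $|S\setminus S^*|\ge3k/8\ge\Delta$. Therefore $|S\cap S^*|<\Delta$.
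\end{proof}

When (a) holds, $(As)_j=k$ for $j\in S^*$ and $(As)_j\le5k/8$ for $j\notin S^*$. Consequently, for all $x\in\R^n$ and $j\in[n]$,
\begin{equation}\label{eq:margin}
|(A(x-s))_j|<k/8\quad\Longrightarrow\quad\Phi(x)_j=s_j.
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}[Few biased columns]\label{lem:key}
Let $H\in[-1,1]^{m\times N}$ be a random matrix with independent rows $h_1,\dots,h_m$, such that $\E H_{i\alpha}=0$ and $\E H_{i\alpha}H_{i\beta}=0$ for all $i$ and all $\alpha\ne\beta$. Let $\tau\ge4\sqrt{m\log(2N)}$. Call column $\alpha$ \emph{biased on} $W\subseteq[m]$ if $|\sum_{i\in W}H_{i\alpha}|\ge\tau$, and let $R$ be the largest number of columns biased on a single set. Then
\[
\E R\le 9m^2/\tau^2.
\]
\end{lemma}

\begin{proof}
We may assume $\tau\le m$, since otherwise $R=0$. For $W\subseteq[m]$, define $y_W\in\{0,\pm1\}^N$ by letting $y_W(\alpha)$ be the sign of $\sum_{i\in W}H_{i\alpha}$ if column $\alpha$ is biased on $W$, and $0$ otherwise. Let $U$ maximize the number of biased columns among all subsets of $[m]$, and let $U_i$ maximize it among the subsets that avoid $i$. Break all ties by one fixed ordering of the subsets. Then
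\[
U_i=U\quad\text{whenever } i\notin U.
\]
Let $M=\|\sum_{i=1}^mh_i\|_\infty$. Since $y_U$ has exactly $R$ nonzero entries,
\begin{equation}\label{eq:loo}
\tau R\le\sum_{i\in U}\ip{y_U,h_i}
=\sum_{i=1}^m\ip{y_U,h_i}-\sum_{i\notin U}\ip{y_{U_i},h_i}
\le MR+\sum_{i=1}^m|\ip{y_{U_i},h_i}|.
\end{equation}
The vector $y_{U_i}$ is determined by the rows other than $h_i$, so it is independent of $h_i$. As the entries of $h_i$ are uncorrelated,
\[
\bigl(\E|\ip{y_{U_i},h_i}|\bigr)^2\le\E\ip{y_{U_i},h_i}^2\le\E\|y_{U_i}\|_2^2\le\E R.
\]
Hoeffding's inequality gives $\Prob(M>\tau/2)\le2Ne^{-\tau^2/(8m)}\le1/(2N)$. Since $MR\le mN$ always holds, $\E[MR]\le\frac\tau2\E R+\frac m2$. Taking expectations in~\eqref{eq:loo} now yields
\[
\tau\,\E R\le m+2m\sqrt{\E R}.
\]
If $\E R\ge1$, the right side is at most $3m\sqrt{\E R}$, and the lemma follows. If $\E R<1$, it follows from $\tau\le m$.
\end{proof}

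We apply this to the triple products.

\begin{lemma}\label{lem:recover}
Let $\alpha$ be a uniformly random triple in $S^*$, independent of $G$. With probability $1-o(1)$ over $G$ and $\alpha$, we have $\Phi(\Phi(G_\alpha))=s$.
\end{lemma}

\begin{proof}
Let $H_{i\beta}=G_\beta(i)$, where $i$ ranges over the $m=n-k$ vertices outside $S^*$ and $\beta$ over the $N=\binom k3$ triples in $S^*$. Row $i$ is a function of the independent uniform signs $2A_{ai}-1$, $a\in S^*$, so the rows are independent. Each entry of the row, and each product of two distinct entries, contains one of these signs exactly once and thus has mean zero. Moreover, $k/8\ge4\sqrt{3n\log n}\ge4\sqrt{m\log(2N)}$. Lemma~\ref{lem:key} with $\tau=k/8$ therefore gives $\E R=O(n^2/k^2)$.

For $j\in[n]$, let $W_j=\{i\notin S^*:A_{ji}=1\}$. Since $G_\alpha$ and $s$ agree on $S^*$,
\begin{equation}\label{eq:noise}
(A(G_\alpha-s))_j=\sum_{i\in W_j}H_{i\alpha}.
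\end{equation}
Let $Z$ count the vertices $j\in[n]$ for which column $\alpha$ is biased on $W_j$. Whatever the adversary does, at most $R$ of the $N$ columns are biased on each $W_j$. Hence $\E Z\le n\,\E R/N=O(n^3/k^5)$, and Markov's inequality gives
\[
\Prob(Z\ge k/8)=O(n^3/k^6)=o(1).
\]

Suppose that $Z<k/8$ and that Lemma~\ref{lem:cut}(a) holds. By~\eqref{eq:margin} and~\eqref{eq:noise}, the $0/1$ vector $x=\Phi(G_\alpha)$ differs from $s$ in at most $Z$ places. So every entry of $A(x-s)$ has absolute value less than $k/8$, and~\eqref{eq:margin} gives $\Phi(x)=s$.
\end{proof}

It remains to collect the pieces and count operations.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Correctness.} A random triple lies in $S^*$ with probability at least $((k-2)/n)^3\ge\frac12(k/n)^3$. So Step~1 draws such a triple with probability at least $1-e^{-5}>0.993$. Given that it does, the first one is uniform among the triples in $S^*$ and independent of $G$. By Lemmas~\ref{lem:cut} and~\ref{lem:recover}, with probability at least $0.993-o(1)\ge0.99$, the set $S^*$ is a candidate and meets every other $k$-clique in fewer than $\Delta$ vertices. Since $4n\Delta\le28\,n\log n\le k^2$, Lemma~\ref{lem:prune} shows that Step~3 then keeps $S^*$, and that the list always obeys the stated size bound.

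\emph{Running time.} We have $t=O(n^3/k^3)=O(n^{1.5})$. Writing the vectors $G_\alpha$ as the columns of an $n\times t$ matrix takes time $O(nt)=O(n^{2.5})$. Applying $\Phi$ to all columns takes $\lceil t/n\rceil=O(\sqrt n)$ products of $n\times n$ matrices, followed by thresholding, and we do this twice. By Lemma~\ref{lem:prune}, Step~3 takes time $O(tk^2)=O(n^3/k)=O(n^{2.5})$. The total is $O(n^{\omega+0.5})$.
\end{proof}

\section{Semirandom planted clique with general $p$}\label{sec:general}

Other edge densities require only a change of parameters. The following statement contains \cite[Theorem~4.1]{BBKS24}, which assumes $k\ge CK^4\sqrt n\log^2n$.

\begin{theorem}\label{thm:general}
Let $0<p<1$, let $K=\max(1,p/(1-p))$, and let $k\ge60K^4\sqrt{n\log n}$. Given $k$, $p$ and $G\sim\SRPC(n,k,p)$, a randomized algorithm using $O(n^{\omega+0.5})$ operations outputs at most $(1+28Kn\log n/k^2)\,n/k$ cliques of size $k$. With probability at least $0.99$, one of them is $S^*$.
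\end{theorem}

\begin{proof}
Put $q=1-p$ and $\gamma=qk/4$. Since $1/q=1+p/q\le2K$, we have $\gamma\ge k/(8K)$. Run Algorithm~1 with
\[
G_\alpha(i)=\prod_{a\in\alpha}\frac{A_{ai}-p}{q},\qquad
\Phi(x)_j=1\iff(Ax)_j\ge k-2\gamma,\qquad
\Delta=\Bigl\lceil\frac{3\log n}{q}\Bigr\rceil.
\]
Here $\Delta\le7K\log n$, so $\Delta\le3\gamma$ and $4n\Delta\le28Kn\log n\le k^2$.

In Lemma~\ref{lem:cut}(a), replace $5k/8$ by $pk+\gamma=k-3\gamma$. The two failure probabilities in the proof become $2ne^{-\gamma^2/(2k)}\le2ne^{-k/(128K^2)}=o(1)$ and $n^{2\Delta}p^{\Delta^2}\le n^{2\Delta}e^{-q\Delta^2}\le n^{-\Delta}$. Part~(b) follows as before from $3\gamma\ge\Delta$, and~\eqref{eq:margin} holds with $\gamma$ in place of $k/8$.

In Lemma~\ref{lem:recover}, take $H_{i\beta}=G_\beta(i)/K^3$ and $\tau=\gamma/K^3\ge k/(8K^4)\ge4\sqrt{3n\log n}$. For $a\in S^*$ and $i\notin S^*$, the factors $(A_{ai}-p)/q$ are independent, have mean zero and lie in $[-K,K]$. So Lemma~\ref{lem:key} applies and gives $\E R=O(K^8n^2/k^2)$. The vector $G_\alpha$ still equals $1$ on $S^*$, so~\eqref{eq:noise} holds with its right side multiplied by $K^3$. Finally,
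\[
\Prob(Z\ge\gamma)\le\frac{n\,\E R}{N\gamma}=O(K^9n^3/k^6)=o(1).
\]
The same two uses of~\eqref{eq:margin} show that $\Phi(\Phi(G_\alpha))=s$ with probability $1-o(1)$. Sampling, pruning and running time are handled exactly as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion}

We close with three remarks on the scope of the argument.

\medskip\noindent
\textbf{1) Signed scores and random linear codes.}
If a column of $H$ has inner product at least $2\tau$ with $u\in\{\pm1\}^m$, then it is biased on $\{i:u_i=1\}$ or on the complement. So there are at most $2R$ such columns, which is the form of the bound used in~\cite{BBKS24,GW25}. The hypotheses on $H$ also hold when its columns are the $\pm1$ encodings of all nonzero messages under a uniformly random binary generator matrix. Taking $\tau=\varepsilon m$ shows that, with probability $0.99$, a random binary linear code of rate $c\varepsilon^2$, for a small constant $c>0$, has $O(1/\varepsilon^2)$ codewords in every Hamming ball of radius $(1/2-\varepsilon)m$. This is the binary, constant-probability case of the theorem of Wootters~\cite{Woo13}.

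\medskip\noindent
\textbf{2) The remaining logarithm.}
The factor $\sqrt{\log n}$ in the bound on $k$ is needed in two places: to bound all the full column sums in Lemma~\ref{lem:key}, and to prune. The leave-one-out step itself loses no logarithm.

\medskip\noindent
\textbf{3) Monotone deletions.}
The model of~\cite{FK01} also lets the adversary delete edges that leave $S^*$. Such deletions alter the matrix $H$ itself. Our proof, like that of~\cite{BBKS24}, does not cover them.

\appendix

\section{Pruning the candidates greedily}\label{sec:prune}

The analysis of Step~3 of Algorithm~1 is deterministic.

\begin{lemma}[Pruning]\label{lem:prune}
Suppose that $\Delta\ge1$ and $4n\Delta\le k^2$. Then Step~3 spends time $O(k^2)$ per candidate and outputs at most $(1+4n\Delta/k^2)\,n/k$ cliques. If $S^*$ is a candidate and meets every other $k$-clique in at most $\Delta$ vertices, then $S^*$ is in the output.
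\end{lemma}

\begin{proof}
Let $d=2n\Delta/k$, so that $d\le k/2$. Each listed clique covers at least $k-d$ new vertices. Hence the length of the list never exceeds
\[
\frac n{k-d}\le\Bigl(1+\frac{2d}k\Bigr)\frac nk=\Bigl(1+\frac{4n\Delta}{k^2}\Bigr)\frac nk\le\frac{2n}k.
\]
When $S^*$ is scanned for the first time, the listed cliques therefore cover at most $(2n/k)\Delta=d$ of its vertices, and it is added.

To implement the step, keep an array that marks the covered vertices. Counting the vertices of a candidate, counting its covered vertices and updating the array take time $O(n)=O(k^2)$. Only candidates of size $k$ are tested for being cliques, at cost $O(k^2)$ each.
\end{proof}

\end{document}
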